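\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\ind}{\langle W,Z\rangle_{\mathrm{a},s}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\title{Asymptotics of local height pairing via Green currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Nakayama's theorem that, in a degeneration over a curve, the Archimedean height pairing equals Beilinson's local intersection index times \(\log|t|\) plus a continuous function.
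Neither the Hodge conjecture nor semistability is assumed.
The earlier proofs of this statement pass through biextensions and take the continuity from the asymptotic theory of admissible variations of mixed Hodge structures.
We obtain the coefficient and the continuity together, from a Cauchy--Schwarz inequality on the fibers, a cut-off function, and a Poisson equation on the disc.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The N\'eron--Tate height, and its conjectural extension to homologically trivial cycles by Beilinson and Bloch, are assembled from local terms of two kinds.
The Archimedean terms are integrals of Green currents, while the others are intersection numbers on models.
A family of complex varieties over a curve carries both kinds at once: each smooth fiber has an Archimedean pairing, and each point of the curve has an intersection index.
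This paper is about the fact that the index governs the growth of the pairing.

\subsection*{Overview of the main results}

Let \(S\) be a smooth complex algebraic curve.
Let \(\pi\colon X\to S\) be a flat projective morphism of relative dimension \(d\), with \(X\) smooth.
Take cycles \(W,Z\) on \(X\) of codimensions \(m,n\), where \(m+n=d+1\).
Suppose that they are homologically trivial on general fibers and have disjoint supports in the generic fiber.
Fix \(s\in S\) and a local coordinate \(t\) centered at \(s\).
Write \(h(t)\) for the Archimedean height pairing of \(W_t\) and \(Z_t\), and \(\ind\) for the local index of Beilinson \cite[\S2]{Bei}.
Both are recalled in \S\ref{sec:Set}.

\begin{thm}\label{thm:intro}
The function \(h(t)-\ind\log|t|\), defined for small \(t\neq0\), extends to a continuous function on a neighborhood of \(t=0\).
In particular, it is bounded near \(t=0\).
\end{thm}

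This is the main theorem of Nakayama \cite{Nak25}, where \(\pi\) is strongly semistable and the Hodge conjecture is assumed.
He removed these assumptions in \cite{Nak26}.
Thus the statement is his, and our contribution is the proof.

\subsection*{Comparison with earlier work}

Holmes and de Jong \cite{HdJ} treated families of curves.
Song \cite[Theorem 6.7]{Song} proved the formula up to a bounded error when one of the cycles has a suitable algebraic extension.
Chen \cite{Chen} studied algebraically trivial cycles, and the value of the coefficient is also announced in \cite[\S7.4]{KNU}.

The argument of \cite{Nak25} compares Bloch's biextension with Hain's by means of higher Chow groups, regulators and mixed Hodge modules.
That comparison has its own interest, and we neither use nor reprove it.
The much shorter argument of \cite{Nak26} is a monodromy computation, but it stands on three substantial results.
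These are Hain's expression of \(h\) as the height of a mixed Hodge structure \cite{Hain}, the admissibility of the resulting variation, and the theorem of Lear, Pearlstein and Brosnan--Pearlstein \cite{Lear,Pea,BP}.
The last one already asserts that \(h(t)-\mu\log|t|\) extends continuously for some \(\mu\), and so it contains all of the analysis.

We use none of the three.
Our tools are the K\"ahler identities, resolution of singularities, Green forms, and Deligne's exact sequences for a normal crossing divisor in a projective manifold.
The Clemens--Schmid sequence appears once, to give the vanishing \eqref{van}, which is needed even to define \(\ind\).

\subsection*{The pairing of smooth forms}

For exact forms \(\omega=\ddc u\) and \(\eta\) of types \((m,m)\) and \((n,n)\) on a smooth fiber, put \(E(\omega,\eta)=\int u\wedge\eta\).
The function \(2h\) differs from such a pairing by a solution of a Poisson equation on the disc, and the index is the point mass in that equation.
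The difficulty is to control \(E\), since the Green operators of the fibers are in general unbounded as \(t\to0\).
We avoid estimating them by using the inequality
\[
    |E(\dd A,\dd B)|\leqq 4\pi\,\|A\|_{L^2}\|B\|_{L^2},
\]
whose constant is the same on every compact K\"ahler manifold.
It then suffices to solve \(\ddc u=\omega\) on the components of the special fiber and to cut \(u\) off near their intersections.
The error has a primitive that is small in \(L^2\).

For families of curves, the pairing \(E\) was studied by Cao \cite{Cao}, whose work is the closest to our method.
He also reduces to forms that are cohomologically trivial on the components of the special fiber.
He then proves the case \(d=1\) of Proposition \ref{prop:cont}, even for forms that are not closed on the total space, using estimates of Dai and Yoshikawa for small eigenvalues.
The correction of \(W\) by a vertical cohomology class goes back to \cite[\S2]{Bei}, and it is the step that precedes the use of the Hodge conjecture in \cite{Nak25}.
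The first two terms of our current \(\Phi\) in \S\ref{sec:Asym} are the \(*\)-product of Gillet and Soul\'e \cite{GS}.
The cut-off functions come from the classical fact that a divisor has zero capacity; compare \cite{LT}.

\subsection*{Organization of this paper}

Part \ref{part:Prep} fixes notations in \S\ref{sec:Not}, defines the two pairings in \S\ref{sec:Set}, and computes the index on a model in \S\ref{sec:Calc}.
Part \ref{part:Arch} proves the inequality above in \S\ref{sec:Sm}, the continuity of \(E\) in \S\ref{sec:NC}, and Theorem \ref{thm:intro} in \S\ref{sec:Asym}.

\part{Largely cohomological preparations}\label{part:Prep}

This part collects the standard facts that we use and rewrites the index as an integral over the special fiber.

\section{General notations}\label{sec:Not}

Cohomology has real coefficients unless we say otherwise.
Forms and currents are real, and forms are smooth except for the Green forms below.
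For a cycle \(W\), we write \(|W|\), \([W]\) and \(\delta_W\) for its support, its class and its current of integration.
Put \(\dc=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial)\), so that \(\ddc\log|t|^2=\delta_0\).

On a compact K\"ahler manifold, let \(H\), \(G\) and \(\Lambda\) be the harmonic projection, the Green operator of the \(\dd\)-Laplacian, and the adjoint of the Lefschetz operator.
Put \(R=-4\pi\Lambda G\).
A closed current \(T\) of type \((p,p)\) is also \(\dc\)-closed, and \(G\) commutes with \(\dd\) and \(\dc\).
Hence the K\"ahler identity \(\dd^*=4\pi[\Lambda,\dc]\) gives
\begin{equation}\label{R}
    \dc RT=\dd^*GT,\qquad \ddc RT=T-HT.
\end{equation}
The current \(RT\) has type \((p-1,p-1)\), and it is smooth wherever \(T\) is, by elliptic regularity.
We also use the \(\ddc\)-lemma in the form that a \(\dd\)-closed and \(\dc\)-exact form is \(\dd\)-exact.

A cycle \(W\) of codimension \(p\) on a projective manifold \(X\) has a \emph{Green form of logarithmic type} \cite[\S1.3]{GS}.
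This is an integrable form \(g_W\) of type \((p-1,p-1)\), smooth off \(|W|\), with two properties.
First, \(\ddc g_W+\delta_W\) is smooth.
Second, off \(|W|\), the form \(g_W\) is the direct image of a form \(\varphi\) under a morphism \(\widetilde X\to X\) of projective manifolds that is smooth over \(X\setminus|W|\).
Here the preimage of \(|W|\) is a normal crossing divisor, locally \(z_1\cdots z_r=0\), and locally \(\varphi=\varphi_0+\sum_j\varphi_j\log|z_j|^2\) with smooth \(\varphi_0,\dots,\varphi_r\).
The Green equation for \(g_W\) can be restricted to any smooth subvariety that meets \(W\) properly \cite[Theorem 2.1.4]{GS}.

\section{Settings}\label{sec:Set}

Keep the notation of Theorem \ref{thm:intro}.
We assume \(m,n\geqq1\), since otherwise one cycle vanishes on general fibers and there is nothing to prove.
Use \(t\) to identify a neighborhood of \(s\) with a disc \(\Delta\), which we shrink whenever convenient.
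Let \(X_\Delta\) and \(X_{\Delta^*}\) be the preimages of \(\Delta\) and \(\Delta^*=\Delta\setminus\{0\}\).
We regard \(\pi\) as a function on \(X_\Delta\).
Over \(\Delta^*\), the fibers are smooth, and \(W,Z\) are disjoint and meet the fibers properly.

\subsection*{The two pairings}

For \(t\neq0\), choose a Green form \(g\) on \(X_t\) with \(\ddc g+\delta_{W_t}=0\).
The Archimedean height pairing is
\[
    h(t)=-\frac12\int_{Z_t}g.
\]
It is independent of \(g\).
The equivalent description as the height of a biextension \cite[\S3.3]{Hain} will not be needed.

The definition of the index relies on the vanishing
\begin{equation}\label{van}
    [W]=0\in H^{2m}(X_{\Delta^*},\bQ),\qquad [Z]=0\in H^{2n}(X_{\Delta^*},\bQ).
\end{equation}
For semistable \(\pi\), this follows from the exactness of the portion \(H^k_{X_0}(X_\Delta)\to H^k(X_\Delta)\to H^k(X_t)\) of the Clemens--Schmid sequence \cite{Cle}.
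The general case follows by semistable reduction, because pull-back to a finite covering is injective on rational cohomology.

By \eqref{van}, the class of \(W\) in \(H^{2m}_{|W|}(X_{\Delta^*},\bQ)\) is the coboundary of some \(\alpha\in H^{2m-1}(X_{\Delta^*}\setminus|W|,\bQ)\).
For small \(r>0\), let \(Z_{\leqq r}\) be the part of \(Z\) over \(|t|\leqq r\), a chain of real dimension \(2m\).
The local index is the linking number
\[
    \ind=\int_{\partial Z_{\leqq r}}\alpha,
\]
that is, the trace of \(\alpha\cup[Z]\) in \(H^1(\Delta^*,\bQ)=\bQ\).
This is \cite[Lemma-Definition 2.1.1]{Bei} written in Betti cohomology, as in \cite[\S4]{Nak26}.
By \eqref{van} for \(Z\), it is independent of \(\alpha\), even if \(\alpha\) is allowed real coefficients.

Our sign for coboundaries is the one in Stokes' formula.
Thus for \(W=\Div f\) the two pairings are \(\log|f(Z_t)|\) and \(\ord_{t=0}f(Z_t)\).

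\subsection*{The choice of a model}

Both pairings depend only on the restrictions of \(X,W,Z\) to \(\Delta^*\).
We may therefore change the model, always taking for \(W,Z\) the closures of their generic fibers.
Compactify \(X\) and \(S\).
Blow up the scheme-theoretic intersection \(|W|\cap|Z|\), which lies in finitely many fibers; this separates \(W\) from \(Z\).
Then resolve singularities without changing the generic fiber.
From now on, we may thus assume the following.
\begin{itemize}
    \item The variety \(X\) is smooth and projective, and \(|W|\cap|Z|=\emptyset\).
    \item The divisor \(X_0=\sum_a e_aY_a\) has simple normal crossing support, with irreducible components \(Y_a\).
    \item The restriction \(H^*(X_\Delta)\to H^*(X_0)\) is bijective, as \(\Delta\) is small.
\end{itemize}
Put \(Y=\coprod_aY_a\), and let \(\iota\colon Y\to X\) be the natural map.
Fix a K\"ahler form \(\kappa\) on \(X\), and give all submanifolds the induced metric.

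\section{Calculation of the local index}\label{sec:Calc}

We recall three facts from \cite[8.2.8, 8.2.7, 8.2.5]{Del}.
The last one is also a consequence of the degeneration at \(E_2\) of the Mayer--Vietoris spectral sequence of \(X_0\).
\begin{enumerate}
    \item[(D1)] The maps \(H^k_{X_0}(X)\to H^k(X)\) and \(\iota_*\colon H^{k-2}(Y)\to H^k(X)\) have the same image.
    \item[(D2)] The maps \(H^k(X)\to H^k(X_0)\) and \(\iota^*\colon H^k(X)\to H^k(Y)\) have the same kernel.
    \item[(D3)] A class in \(H^k(Y)=\bigoplus_aH^k(Y_a)\) comes from \(H^k(X_0)\) if its components agree in \(H^k(Y_a\cap Y_b)\) for all \(a,b\).
\end{enumerate}

\begin{lem}\label{lem:theta}
There is a closed form \(\theta\) of type \((m-1,m-1)\) on \(Y\) such that \([W]+\iota_*[\theta]\) vanishes in \(H^{2m}(X_\Delta)\).
For any such \(\theta\), we have
\[
    \ind=\int_Y[\theta]\cup\iota^*[Z].
\]
The same holds with the roles of \(W\) and \(Z\) exchanged.
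\end{lem}

\begin{proof}
By \eqref{van}, the restriction of \([W]\) to \(X_\Delta\) comes from \(H^{2m}_{X_0}(X_\Delta)=H^{2m}_{X_0}(X)\).
So (D1) gives a class \([\theta]\) such that \([W]+\iota_*[\theta]\) vanishes on \(X_\Delta\).
By (D2), this condition is equivalent to \(\iota^*[W]+\iota^*\iota_*[\theta]=0\).
The last equation is preserved when we replace \([\theta]\) by its Hodge component of type \((m-1,m-1)\).
This proves the existence.

Now regard \([W]+\iota_*[\theta]\) as a class with support in \(|W|\cup X_0\).
As it vanishes in \(H^{2m}(X_\Delta)\), it is the coboundary of some \(\alpha\in H^{2m-1}(X_{\Delta^*}\setminus|W|)\), and this \(\alpha\) can be used in the definition of the index.
By Stokes' formula, the index is the value of \([W]+\iota_*[\theta]\) on \(Z_{\leqq r}\).
The first summand contributes nothing, since \(Z\) misses \(W\).
The second is supported in \(X_0\), so its value on \(Z_{\leqq r}\) is its value on \(Z\).
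The projection formula concludes the proof.
\end{proof}

\begin{rem}
If \([\theta]\) is the class of a cycle \(V\) with rational coefficients, then \(\hat W=W+\iota_*V\) is the corrected cycle of \cite{Nak25}.
The lemma then says that the index is the multiplicity of \(\pi_*(\hat W\cdot Z)\) at \(s\), in agreement with the normalization there.
For us a differential form serves as well as a cycle, which is why the Hodge conjecture plays no role.
\end{rem}

\part{Comparison with the Archimedean pairing}\label{part:Arch}

We first study a pairing of smooth forms, on one manifold and then across the special fiber.
The cycles return in the last section.

\section{The smooth case}\label{sec:Sm}

Let \(M\) be a compact K\"ahler manifold of dimension \(d\).
Let \(\omega,\eta\) be exact forms on \(M\) of types \((m,m)\) and \((n,n)\).
By \eqref{R}, we can write \(\omega=\ddc u\) and \(\eta=\ddc u'\) with \(u,u'\) of types \((m-1,m-1)\) and \((n-1,n-1)\).
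Put
\[
    E_M(\omega,\eta)=\int_Mu\wedge\eta=\int_M\omega\wedge u'.
\]
The equality of the two integrals shows that this bilinear pairing depends on neither \(u\) nor \(u'\).

\begin{lem}\label{lem:CS}
If \(\omega=\dd A\) and \(\eta=\dd B\), then \(|E_M(\omega,\eta)|\leqq4\pi\|A\|\,\|B\|\), where the norms are those of \(L^2(M)\).
\end{lem}

\begin{proof}
Take \(u=R\omega\).
By \eqref{R}, the form \(\dc u=\dd^*\dd GA\) is the coexact part of \(A\) in the Hodge decomposition.
Hence \(\|\dc u\|\leqq\|A\|\).
The forms \(\partial u\) and \(\bar\partial u\) have different types, so they are orthogonal and \(\|\dd u\|=4\pi\|\dc u\|\).
Now apply the Cauchy--Schwarz inequality to \(E_M(\omega,\eta)=-\int_M\dd u\wedge B\).
\end{proof}

\section{The case of a normal crossing fiber}\label{sec:NC}

For \(t\neq0\), put \(E_t=E_{X_t}\), and let \(\|A\|_t\) be the \(L^2\)-norm of the pull-back of a form \(A\) to \(X_t\).
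At \(t=0\), we count the components with their multiplicities:
\[
    \int_{X_0}=\sum_ae_a\int_{Y_a},\qquad
    \|A\|_0^2=\sum_ae_a\|A|_{Y_a}\|^2,\qquad
    E_0=\sum_ae_aE_{Y_a}.
\]
Put \(\Sigma=\bigcup_{a\neq b}Y_a\cap Y_b\), and let \(D=\iota^{-1}(\Sigma)\), a normal crossing divisor on \(Y\).
We need two standard lemmas.

\begin{lem}\label{lem:fiber}
Let \(\psi\) and \(A\) be forms on \(X_\Delta\), with \(\psi\) of degree \(2d\).
Then \(\int_{X_t}\psi\to\int_{X_0}\psi\) and \(\|A\|_t\to\|A\|_0\) as \(t\to0\).
\end{lem}

\begin{proof}
Near a point of \(Y_a\setminus\Sigma\), there are coordinates with \(\pi=z_0^{e_a}\).
There \(X_t\) consists of \(e_a\) slices on which \(z_0\) is constant, and these converge smoothly to \(Y_a\).
So \(\int_{X_t}\psi\) and \(\|A\|_t^2\) converge as claimed once the integrands are multiplied by a smooth function \(0\leqq\chi\leqq1\) that vanishes near \(\Sigma\).
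The omitted parts are at most \(C\int_{X_t}(1-\chi)\kappa^d\), with \(C\) independent of \(\chi\) and of small \(t\).
Since all fibers are homologous, \(\int_{X_t}\kappa^d\) is constant.
Hence this bound tends to \(C\int_{X_0}(1-\chi)\kappa^d\), which is arbitrarily small for a suitable \(\chi\).
\end{proof}

\begin{lem}\label{lem:cut}
There are smooth functions \(0\leqq\chi_k\leqq1\) on \(Y\), each vanishing near \(D\), such that \(\chi_k\to1\) pointwise off \(D\) and \(\dd\chi_k\to0\) in \(L^2(Y)\).
\end{lem}

\begin{proof}
Let \(\sigma\) be the canonical section of \(\cO_Y(D)\), with a smooth metric such that \(|\sigma|<1/2\).
Put \(\rho=\log(-\log|\sigma|)\).
Where \(D\) is given by \(z_1\cdots z_r=0\), we have \(|\dd\rho|\leqq C\bigl(1+\sum_j|z_j\log|z_j||^{-1}\bigr)\).
Thus \(\dd\rho\) is square integrable, because \(\int_0^{1/2}\frac{\dd x}{x(\log x)^2}<\infty\).
Choose a smooth \(\lambda\colon\bR\to[0,1]\) equal to \(1\) on \((-\infty,0]\) and to \(0\) on \([1,\infty)\), and put \(\chi_k=\lambda(\rho-k)\).
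Then \(|\dd\chi_k|\leqq C|\dd\rho|\), and \(\dd\chi_k\) is supported in \(\{\rho\geqq k\}\).
Dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{prop:cont}
Let \(\omega,\eta\) be forms of types \((m,m)\) and \((n,n)\) that are exact on \(X_\Delta\).
Then \(E_t(\omega,\eta)\) is a continuous function of \(t\in\Delta\).
\end{prop}

\begin{proof}
We prove the continuity at \(0\).
The proof at any other point is the special case in which the central fiber is smooth.

Write \(\omega=\dd A\) and \(\eta=\dd B\) on \(X_\Delta\).
On \(Y\), write \(\iota^*\omega=\ddc u\) with \(u=(u_a)_a\) of type \((m-1,m-1)\).
The form \(\iota^*A-\dc u\) is closed.
On \(Y_a\cap Y_b\), its two components differ by \(\dc(u_a-u_b)\), which is \(\dd\)-closed and hence \(\dd\)-exact.
By (D3), the class of \(\iota^*A-\dc u\) comes from \(H^{2m-1}(X_0)=H^{2m-1}(X_\Delta)\).
After subtracting a closed form from \(A\), we therefore have
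\[
    \iota^*A=\dc u+\dd v
\]
for some form \(v\) on \(Y\).

The forms \(\chi_ku\) and \(\chi_kv\) have compact support in \(Y\setminus D\), which is a closed complex submanifold of \(X_\Delta\setminus\Sigma\).
By a partition of unity, they extend to forms \(U_k\) and \(V_k\) on \(X_\Delta\) that vanish near \(\Sigma\), with \(U_k\) of type \((m-1,m-1)\).
Put \(A_k=A-\dc U_k-\dd V_k\).
Then \(\dd A_k=\omega-\ddc U_k\), and
\[
    \iota^*A_k=(1-\chi_k)\,\iota^*A-\dc\chi_k\wedge u-\dd\chi_k\wedge v.
\]
Thus \(\|A_k\|_0\to0\) by Lemma \ref{lem:cut}.
For \(t\neq0\), Lemma \ref{lem:CS} gives
\[
    \Bigl|E_t(\omega,\eta)-\int_{X_t}U_k\wedge\eta\Bigr|=|E_t(\dd A_k,\dd B)|\leqq4\pi\|A_k\|_t\|B\|_t.
\]
Let \(t\to0\) with \(k\) fixed.
By Lemma \ref{lem:fiber},
\[
    \limsup_{t\to0}\Bigl|E_t(\omega,\eta)-\int_{X_0}\chi_ku\wedge\eta\Bigr|\leqq4\pi\|A_k\|_0\|B\|_0.
\]
As \(k\to\infty\), the right side tends to \(0\) and the integral tends to \(E_0(\omega,\eta)\).
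\end{proof}

\section{Asymptotics of the height}\label{sec:Asym}

The logarithmic term will come from the following Poisson equation.

\begin{lem}\label{lem:Poisson}
Let \(\Omega\) be a form of top degree on \(X\), and let \(\mu\in\bR\).
If a distribution \(\phi\) on \(\Delta\) satisfies \(\ddc\phi=\pi_*\Omega-\mu\delta_0\), then \(\phi+\mu\log|t|^2\) is a continuous function near \(0\).
\end{lem}

\begin{proof}
Take a small disc \(0\in\Delta'\Subset\Delta\), and put
\[
    P(t)=\int_{X_{\Delta'}}\log|\pi-t|^2\,\Omega\qquad(t\in\Delta').
\]
Cover \(X_{\Delta'}\) by finitely many bounded polydiscs on which \(\pi=z_0^{e}\,c(z_1,\dots,z_d)\), with \(e\geqq1\) and \(c\) a monomial.
Where \(c\neq0\), factoring in \(z_0\) gives
\[
    \log|\pi-t|=\log|c|+\sum_{j=1}^e\log|z_0-\zeta_j|,
\]
with \(\zeta_j\) independent of \(z_0\).
The left side is bounded above.
The negative part of \(\log|z_0-\zeta|\) has \(L^2\)-norm in \(z_0\) bounded independently of \(\zeta\).
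So the functions \(\log|\pi-t|\) are bounded in \(L^2(X_{\Delta'})\), and hence uniformly integrable.
As \(t\to t_0\), they converge almost everywhere to \(\log|\pi-t_0|\), and therefore in \(L^1\).
Thus \(P\) is continuous.
By Fubini's theorem, \(\ddc P=\pi_*\Omega\) on \(\Delta'\).
So \(\phi+\mu\log|t|^2-P\) is harmonic on \(\Delta'\), and it is smooth by Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
We work on the model of \S\ref{sec:Set}.
Take Green forms of logarithmic type on \(X\), with
\[
    \ddc g_W+\delta_W=\omega,\qquad\ddc g_Z+\delta_Z=\eta.
\]
For \(t\neq0\), the restrictions of \(\omega,\eta\) to \(X_t\) are exact.
If \(\omega|_{X_t}=\ddc u\), then we can compute \(h(t)\) with \(g_W|_{X_t}-u\).
Testing the Green equation of \(g_Z|_{X_t}\) against \(u\) gives \(\int_{Z_t}u=E_t(\omega,\eta)-\int_{X_t}\omega\wedge g_Z\).
Hence
\begin{equation}\label{h1}
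    2h(t)=E_t(\omega,\eta)-\int_{Z_t}g_W-\int_{X_t}\omega\wedge g_Z.
\end{equation}

Let \(\theta\) and \(\theta'\) be the forms that Lemma \ref{lem:theta} attaches to \(W\) and \(Z\).
Put \(\gamma=-R\iota_*\theta\) and \(\gamma'=-R\iota_*\theta'\).
These currents on \(X\) are smooth off \(X_0\).
By \eqref{R}, the currents
\[
    \hat\omega=\omega+\ddc\gamma+\iota_*\theta,\qquad
    \hat\eta=\eta+\ddc\gamma'+\iota_*\theta'
\]
are smooth closed forms.
They are exact on \(X_\Delta\) by the choice of \(\theta\) and \(\theta'\).
On \(X_t\) with \(t\neq0\), we have \(\hat\omega=\omega+\ddc\gamma\) and \(\hat\eta=\eta+\ddc\gamma'\).
By bilinearity, \eqref{h1} becomes
\begin{equation}\label{h2}
    2h(t)=E_t(\hat\omega,\hat\eta)-\phi(t),\qquad
    \phi(t)=\int_{Z_t}g_W+\int_{X_t}(\omega\wedge g_Z+\gamma\wedge\eta+\hat\omega\wedge\gamma').
\end{equation}
The term \(E_t(\hat\omega,\hat\eta)\) is continuous on \(\Delta\) by Proposition \ref{prop:cont}.

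We check that \(\phi\) is continuous on \(\Delta^*\).
Resolve the components of \(Z\) for the first integral, and use the variety \(\widetilde X\) of \S\ref{sec:Not} for the term with \(g_Z\).
Then every term is a fiber integral of a form on a manifold proper over \(\Delta^*\), with at worst singularities \(\log|z_j|^2\) along a normal crossing divisor.
After shrinking \(\Delta\), the manifold and all strata of the divisor are smooth over \(\Delta^*\), by generic smoothness.
So \(t\) and the \(z_j\) are part of one coordinate system, and dominated convergence gives the continuity.

By Fubini's theorem, \(\phi\) is the restriction to \(\Delta^*\) of the distribution \(\pi_*\Phi\), where
\[
    \Phi=g_W\wedge\delta_Z+\omega\wedge g_Z+\gamma\wedge\eta+\hat\omega\wedge\gamma'.
\]
In each product, one factor is smooth near the support of the other, since \(|W|\cap|Z|=\emptyset\).
We compute
\begin{align*}
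    \ddc\Phi
    &=\omega\wedge\delta_Z+\omega\wedge(\eta-\delta_Z)+(\hat\omega-\omega-\iota_*\theta)\wedge\eta+\hat\omega\wedge(\hat\eta-\eta-\iota_*\theta')\\
    &=\hat\omega\wedge\hat\eta-\iota_*\theta\wedge\eta-\hat\omega\wedge\iota_*\theta'.
\end{align*}
The last two terms are measures supported on \(X_0\).
The mass of \(\iota_*\theta\wedge\eta\) is \(\int_Y\theta\wedge\iota^*\eta=\ind\) by Lemma \ref{lem:theta}.
The mass of \(\hat\omega\wedge\iota_*\theta'\) is zero, because \(\iota^*\hat\omega\) is exact.
Therefore
\[
    \ddc\pi_*\Phi=\pi_*(\hat\omega\wedge\hat\eta)-\ind\,\delta_0.
\]
By Lemma \ref{lem:Poisson}, the function \(\phi(t)+\ind\log|t|^2\) extends continuously to \(t=0\).
By \eqref{h2}, so does \(2h(t)-\ind\log|t|^2\).
\end{proof}

\end{document}
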